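# Anholonomy of a Minkowski triad and the exact counting statistics of stochastic pumps on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the relation between stochastic pumping and the anholonomy of a vector triad in 3D Minkowski space from two slowly driven states to rings with any number of states, driven at any speed. At negative values of the counting variable the master equation contains an exact SL(2,R) evolution, and the rotation number of its triad determines the entire cumulant generating function. This number locks to integers, which fix the pumped current up to an error exponentially small in the logarithmic width of the plateau. No other network admits this representation for all rates. For two states we also find all possible counting statistics. They are labeled by boosts of the triad, which can be prescribed freely.

---

A cyclic change of parameters can leave a trace that depends on the geometry of the cycle. The Berry phase [1] is the best known example. It has counterparts in non-adiabatic and non-Hermitian evolution [2], and in the statistics of currents through classical stochastic pumps [3].

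For a spin 1/2 this phase is the rotation angle of a parallel transported triad [4]. Sinitsyn and Saxena [5] found the analogous picture for a slowly varying real $2\times2$ Hamiltonian with real eigenvalues, where the triad lives in Minkowski space and returns with a boost. They applied it to the two-state pump of Ref. [3]. They also proposed a non-adiabatic extension, and asked whether the quantization of pump currents can be traced to the topology of the evolution group.

Parts of this program have since been carried out. Non-adiabatic phases of the two-state pump were studied in Ref. [6]. Chernyak and Sinitsyn [7] found a topological sign in the parity of the transferred charge. Chernyak, Klein and Sinitsyn [8] explained quantization on general graphs in the adiabatic, low-temperature limit. Abanov and Ivanov [9] showed that the generating function of free fermions has singularities only at negative values of the counting variable, and classified pumps by its analyticity. Yoshida and Takahashi [10] expressed the statistics of a driven two-state chain through a density of zeros, assuming that the edges of their distribution are real. Winding numbers of eigenvectors [11] and inverse counting problems [12] have been studied for constant rates. To our knowledge, no exact relation between the anholonomy and the current of a driven $N$-state pump has been given, and the possible statistics have not been classified even for two states.

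In this communication we derive such a relation for every ring, Eq. (9), and show that it holds for all rates only on rings. We then answer the quantization question of Ref. [5] for rings at finite speed and temperature, Eq. (18). Finally, we classify the statistics of two-state pumps.

The methods have classical sources. Equation (9) is modeled on the Thouless formula and on gap labeling by rotation numbers [13]. The positivity arguments belong to the theory of total positivity [14] and of cyclic feedback systems [15], and have algebraic analogues for planar dimers [16]. The classification adapts the comb domains of Marchenko and Ostrovskii [17] and Cauer's synthesis of ladder circuits [18].

Consider a real column vector $u=(u_0,u_1)$ and a row vector $v=(v_0,v_1)$ with

$$
\dot u=H(t)u,\qquad \dot v=-vH(t),\qquad vu=1, \tag{1}
$$

where $H$ is real, bounded and $T$-periodic. The triad of Ref. [5] consists of $\mathbf R$ and $(\mathbf P\pm\mathbf Q)/2$, where

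$$
\begin{aligned}
\mathbf R&=(u_0v_0-u_1v_1,\;u_0v_1+u_1v_0,\;u_0v_1-u_1v_0),\\
\mathbf P&=(-2u_0u_1,\;u_0^2-u_1^2,\;u_0^2+u_1^2),\\
\mathbf Q&=(-2v_0v_1,\;v_0^2-v_1^2,\;-v_0^2-v_1^2).
\end{aligned} \tag{2}
$$

The vector $\mathbf R$ lies on the hyperboloid $R_1^2+R_2^2-R_3^2=1$, and it can wind around the axis of this surface. Let $\varphi(t)$ be a continuous argument of $u_0+iu_1$. Substitution gives $R_1\cos2\varphi+R_2\sin2\varphi=1$, so the azimuth of $\mathbf R$ stays within $\pi/2$ of $2\varphi$. The mean number of turns of $\mathbf R$ per period is therefore

$$
\rho=\lim_{m\to\infty}\frac{\varphi(mT)-\varphi(0)}{\pi m}. \tag{3}
$$

This is a Poincaré rotation number. It exists, is the same for all solutions, and depends continuously on $H$ [19].

We call the evolution *hyperbolic* if the eigenvalues of the one-period propagator obey $|w_1|>|w_2|$. Taking $u$ and $v$ along its dominant eigenvectors then makes $\mathbf R(t)$ a closed curve, and $\rho$ is its integer winding number. With the trace of $H$ removed, one period gives $\mathbf P\to e^{2h}\mathbf P$ and $\mathbf Q\to e^{-2h}\mathbf Q$. This is a boost with rapidity $2h=\ln(w_1/w_2)$.

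Now consider a particle on a ring of $N\ge2$ sites. It jumps from $j$ to $j+1$ at rate $a_j(t)$ and to $j-1$ at rate $b_j(t)$. The rates are nonnegative, bounded, measurable and $T$-periodic. We assume that the ring conducts in at least one direction: either no $a_j$ or no $b_j$ vanishes almost everywhere. Detailed balance is not required.

Unroll the ring onto the integers, let $p_j$ be the occupation probabilities, and put $u_j=\sum_nz^np_{j+nN}$. With $r_j=a_j+b_j$,

$$
\dot u_j=a_{j-1}u_{j-1}+b_{j+1}u_{j+1}-r_ju_j,\qquad u_{j+N}=u_j/z. \tag{4}
$$

For $N=2$ this is the model of Refs. [3,5], with $z=e^\chi$ and $(a_0,a_1,b_1,b_0)=(k_1,k_2,k_{-1},k_{-2})$.

Let $U(z)$ be the $N\times N$ propagator over one period. For $z>0$ it is nonnegative and irreducible, with a positive diagonal. By the Perron–Frobenius theorem it has a simple, strictly dominant eigenvalue $e^{S(z)}$. The function $S$ generates the long-time cumulants per period of the number of turns around the ring. We write

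$$
C_k=(z\partial_z)^kS\big|_{z=1},\qquad J=C_1,\qquad \kappa=\frac1N\int_0^T\sum_{j=0}^{N-1}r_j\,dt, \tag{5}
$$

so that $S(1)=0$ and $\det U=e^{-N\kappa}$.

We first show that Eq. (4) contains an evolution of the form (1) at every negative value $z=-s$. For two real solutions $x,y$ put $W_{jk}=x_jy_k-x_ky_j$. Then $W_{jj}=W_{j,j+N}=0$ and $W_{k,j+N}=W_{jk}/s$, and

$$
\dot W_{jk}=a_{j-1}W_{j-1,k}+b_{j+1}W_{j+1,k}+a_{k-1}W_{j,k-1}+b_{k+1}W_{j,k+1}-(r_j+r_k)W_{jk}. \tag{6}
$$

This is a closed system for $0\le j<k<N$. Its off-diagonal coefficients are nonnegative because $s>0$. It is irreducible, since two mutually excluding particles on a conducting ring can reach every configuration.

The propagator of (6) over a period thus has a simple, strictly dominant eigenvalue with a positive eigenvector. Its eigenvalues are the products $w_iw_j$, $i<j$, of the eigenvalues of $U(-s)$, which we order by decreasing modulus. Hence $|w_2|>|w_3|$ if $N\ge3$.

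The generalized eigenspace of $w_1,w_2$ is therefore a real plane, which evolves into a $T$-periodic family of planes $E(t)$. For a suitable basis $x,y$ of solutions in $E$, all $W_{jk}$ with $j<k<j+N$ are positive at all times. In particular $W_{01}>0$, so $(u_0,u_1)$ are coordinates on $E(t)$. Eliminating $u_{-1}$ and $u_2$ with the identity $W_{jk}u_i-W_{ik}u_j+W_{ij}u_k=0$, we obtain Eq. (1) with the periodic matrix

$$
H=\begin{pmatrix}-r_0&b_1\\a_0&-r_1\end{pmatrix}
+\frac1{W_{01}}\begin{pmatrix}a_{-1}W_{-1,1}&-a_{-1}W_{-1,0}\\-b_2W_{12}&b_2W_{02}\end{pmatrix}. \tag{7}
$$

Let $\rho(s)$ be the rotation number of its triad. It is continuous in $s$ and in the rates, because the positive eigenvector is. We also introduce the cut plane

$$
\mathcal D=\mathbb C\setminus(-\infty,0]. \tag{8}
$$

Our main result is the following. *For every conducting ring and every protocol, $\rho$ is nondecreasing, $S$ continues analytically to $\mathcal D$, and*

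$$
S(z)=\int_0^\infty\rho(s)\left[\frac1{s+1}-\frac1{s+z}\right]ds. \tag{9}
$$

*In particular, the mean current is an average of rotation numbers, $J=\int_0^\infty\rho(s)(1+s)^{-2}ds$.*

To prove this, we begin with protocols made of finitely many *strokes*, during each of which only one of the $2N$ rates is nonzero. Start the particle at a single site and let $\theta=\arg z\in(0,\pi)$. Initially we can write $u_j=|u_j|e^{i\vartheta_j}$ with

$$
\vartheta_j\ge\vartheta_{j+1},\qquad \vartheta_{j+N}=\vartheta_j-\theta, \tag{10}
$$

assigning phases to the vanishing components as needed. A stroke rescales one component and adds a positive multiple of it to a neighbor. Their phases differ by at most $\theta<\pi$. No cancellation can occur, and the new phase of the neighbor lies between the two old phases. Thus (10) is preserved.

Each $u_j$ is a Laurent polynomial in $z$ with nonnegative coefficients. By the preceding argument it is either identically zero or has no zeros in $\mathcal D$. In the second case $u_j=cz^k\prod_i(z+s_i)$ with $s_i>0$. Nonzero components therefore satisfy

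$$
\operatorname{Im}\,(z\partial_z\ln u_j)\ge0,\qquad \operatorname{Im}\,(u_j/u_{j+1})\ge0\qquad(\operatorname{Im}z>0). \tag{11}
$$

These properties pass to arbitrary protocols. If uniformly bounded rates converge weakly, the propagators converge locally uniformly in $z\ne0$, since the Dyson series is dominated and converges term by term. Any protocol is such a limit of stroke protocols: divide each short time interval into $2N$ equal parts, and run each rate in its own part at $2N$ times its mean value. By Hurwitz's theorem, a limiting component that is not identically zero has no zeros in $\mathcal D$, and (11) persists.

Next let the number of periods $m$ grow. For large $m$ all components are positive at $z>0$. In a complex neighborhood of the positive axis the dominant eigenvalue is simple. There $m^{-1}\ln u_j(mT)$ converges to $S$, and the ratios $u_j/u_{j+1}$ at time $mT+t$ converge to limits $q_j(z,t)$.

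Analytic functions with nonnegative imaginary part form a normal family. By (11) and Vitali's theorem, the convergence therefore extends to the upper half-plane, and by conjugation to all of $\mathcal D$. The limits $q_j$ have no zeros, by Hurwitz's theorem, and

$$
\operatorname{Im}\,[zS'(z)]\ge0,\qquad \operatorname{Im}q_j\ge0\qquad(\operatorname{Im}z>0). \tag{12}
$$

By analytic continuation, the $q_j$ are the ratios of the components of a solution of (4) with $u(t+T)=e^{S}u(t)$. No component of this solution vanishes. Moreover, every entry of $U^m$ has the exponential growth rate $\operatorname{Re}S$, so $|e^S|$ is the spectral radius of $U$. Since $\det U=e^{-N\kappa}$,

$$
\operatorname{Re}S(z)\ge-\kappa\qquad(z\in\mathcal D). \tag{13}
$$

We now connect $S$ to the triad. For the solution just found, put $\zeta_\pm=u_0\pm iu_1$. In the upper half-plane, (12) gives

$$
|\zeta_+|^2\ge|u_0|^2+|u_1|^2\ge|\zeta_-|^2. \tag{14}
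$$

The increment of $\arg\zeta_+$ over a period is continuous in $z$ and equals $\operatorname{Im}S$ modulo $2\pi$. Both vanish at $z>0$, where $\zeta_+$ stays in the first quadrant. Hence they are equal.

Let $z$ tend to $-s$ from above along any sequence. Along a subsequence, the normalized solutions converge to a solution whose initial value is an eigenvector of $U(-s)$ with an eigenvalue of maximal modulus. This solution lies in the complexification of $E(t)$, so $(u_0,u_1)$ never vanishes. By (14), neither does $\zeta_+$. Thus $\operatorname{Im}S$ tends to the increment of the limiting $\arg\zeta_+$, which is the same in every period.

Choose the overall phase so that $x=\operatorname{Re}u$ is nonzero. Then $x$ is a real solution in $E$, and $2(x_0+ix_1)=\zeta_++\overline{\zeta_-}$. By (14), the argument of this sum stays within $\pi/2$ of $\arg\zeta_+$. Comparison with (3) gives, for every approach to $-s$ from above,

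$$
\operatorname{Im}S(-s+i0)=\pi\rho(s). \tag{15}
$$

The spectral radius is continuous too, so $S$ extends continuously to the upper side of the cut. By (12), $\operatorname{Im}S$ is nondecreasing along each ray from the origin in the upper half-plane. Therefore $\rho$ is nondecreasing.

It remains to recover $S$ from (15). The function $zS'$ is real on the positive axis and obeys (12). It thus has a Nevanlinna representation [20],

$$
zS'(z)=J+\alpha(z-1)+\beta(1-z^{-1})+\int_{s>0}\left[\frac1{s+1}-\frac1{s+z}\right]d\mu(s),
$$

where $\alpha,\beta\ge0$ and $\mu$ is a positive measure with $\int(1+s)^{-2}d\mu<\infty$. Stieltjes inversion and (15) give $d\mu=s\,d\rho$.

A positive $\alpha$ or $\beta$ would make $S$ grow at least like $z$ or $1/z$ at an end of the positive axis. But (13) and Harnack's inequality in the variable $\sqrt z$ give $S(z)+\kappa\le\kappa\max(z^{1/2},z^{-1/2})$. Hence $\alpha=\beta=0$, and integration yields

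$$
S(z)=\nu\ln z+\int_{s>1}\ln\frac{s+z}{s+1}\,d\rho+\int_{s<1}\ln\frac{1+s/z}{1+s}\,d\rho \tag{16}
$$

with a real constant $\nu$. Let $z\to-1$ along the upper unit semicircle. The imaginary parts of both integrals tend to zero by dominated convergence, so (15) gives $\nu=\rho(1)$. The two integrands in (16) are the integral of the kernel of (9) over $(s,\infty)$ and minus its integral over $(0,s)$. Fubini's theorem now turns (16) into (9), which completes the proof.

Equation (16) has the form known for free fermions [9]. It describes a noiseless transfer $\nu$ per period, together with independent forward and backward events. The turns of the triad count these events. Differentiation gives

$$
\begin{gathered}
J-\nu=\int_{s>1}\frac{d\rho}{1+s}-\int_{s<1}\frac{s\,d\rho}{1+s},\\
C_2=\int\frac{s\,d\rho}{(1+s)^2},\qquad C_3=\int\frac{s(s-1)\,d\rho}{(1+s)^3}.
\end{gathered} \tag{17}
$$

Every ring pump therefore obeys $|J-\nu|\le2C_2$ and $|C_3|\le C_2$.

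The last inequality shows that the restriction to rings is necessary. *Let a connected simple graph not be a ring, and count the current through an edge that lies on a cycle. Then for some positive constant rates, (9) holds with no nondecreasing $\rho$.*

Indeed, take a shortest cycle through that edge, of length $\ell\ge3$. It has no chord, so some vertex outside it is adjacent to it. Put unit forward rates on the cycle and rates $\epsilon$ in both directions on one edge to that vertex. Let all remaining vertices drain into this subgraph, and set $T=1$. By degenerate perturbation theory, $S(e^{\epsilon x})/\epsilon$ converges as $\epsilon\to0$, uniformly for small complex $x$, to the leading eigenvalue $f(x)$ of

$$
\begin{pmatrix}(x-1)/\ell&1\\1/\ell&-1\end{pmatrix}.
$$

Up to a linear function, $2f=[(1+(x-1)/\ell)^2+4/\ell]^{1/2}$. Both $f''(0)$ and $f'''(0)$ are nonzero, so $|C_3|/C_2$ diverges like $1/\epsilon$. The violation survives a small perturbation that makes all rates positive.

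We turn to quantization. Hyperbolicity is an open condition, and $\rho$ is continuous. Wherever (7) is hyperbolic, $\rho$ is thus an integer that does not change under small variations of $s$ or of the protocol.

Conversely, *every plateau of $\rho$ is at an integer.* On an interval where $\rho=c$, the matrix $U(-s)$ has the eigenvalue $\overline{e^S}=e^{S-2\pi ic}$. The analytic function $\det(e^{S-2\pi ic}-U)$ then vanishes on a boundary interval, and hence identically. At $z=1$ the only eigenvalue of unit modulus is $1$, so $c$ is an integer.

*If a plateau covers $e^{-L}\le s\le e^L$ with $L>0$, then its integer $\nu$ satisfies*

$$
\max\big(|J-\nu|,\;C_2\big)\le\frac{2\kappa}{1+e^{L}}. \tag{18}
$$

To see this, add the real parts of (16) at $z=-e^{x}$ and $z=-e^{-x}$, where $0<x<L$. By (13),

$$
-2\kappa\le\int\ln\left[1-\frac{4s\cosh^2(x/2)}{(1+s)^2}\right]d\rho\le-4\cosh^2(x/2)\,C_2 .
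$$

Letting $x\to L$ gives $C_2\le2\kappa e^{-L}(1+e^{-L})^{-2}$. Since $d\rho$ vanishes on the plateau, (17) also gives $|J-\nu|\le(1+e^{-L})C_2$. Together these prove (18).

The bound cannot be improved by more than a factor of four. Take $N=2$, $T=1$, $a_0=1$, $a_1=\epsilon$ and $b_j=0$, with $\epsilon$ small enough that $e^L=(1-\epsilon)^2/(4\epsilon)>1$. Then $2S=-(1+\epsilon)+[(1-\epsilon)^2+4\epsilon z]^{1/2}$, and the plateau $\rho=0$ extends to $s=e^L$. The current $J=\epsilon/(1+\epsilon)$ is exactly one quarter of the right side of (18).

The quantized current is thus the winding number of $\mathbf R$ at $z=-1$. It is an element of the fundamental group $\mathbb Z$ shared by the hyperboloid and the connected Lorentz group of 3D Minkowski space. By (15), the dominant eigenvalue of $U(-1)$ has the sign $(-1)^\nu$. This eigenvalue governs the difference between the probabilities of even and odd transfer, so the sign studied in Ref. [7] is the parity of $\nu$.

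Slow driving is not needed for a nonzero winding number. For example, let $N=2$ and apply the strokes $a_0$ and $a_1$ in turn, each causing its jump with probability $c$. Then $\operatorname{tr}U=2(1-c)+c^2z$ and $\det U=(1-c)^2$. The rotation number rises from $0$ to $1$ on $0<s\le4(1-c)/c^2$ and stays at $1$ afterwards. The pump is locked at $\nu=1$ as soon as $c>2\sqrt2-2$.

Finally, we ask which statistics the two-state pump of Refs. [3,5] can produce. Let none of its four rates vanish almost everywhere. Put

$$
\Theta=S+\kappa,\qquad \Delta=\cosh\Theta=\tfrac12e^{\kappa}\operatorname{tr}U. \tag{19}
$$

At real $z$ with hyperbolic evolution, $\operatorname{Re}\Theta$ is the half-rapidity $h$ of the triad. Define

$$
n_-=\rho(0^+),\qquad n_+=\rho(\infty),\qquad g=\min_{z>0}\Theta(z),\qquad h_n=\max_{\rho(s)=n}\operatorname{Re}\Theta(-s), \tag{20}
$$

where $n$ runs over the integers with $n_-<n<n_+$. Thus $2h_n$ is the largest rapidity among the closed curves $\mathbf R(t)$ at negative $z$ that wind $n$ times, or zero if there is no boost with this winding number.

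*The data (20), together with $\kappa$ and the sign of $J$, determine $S$. They satisfy*

$$
\pm n_\pm\in\{1,2,\dots,\infty\},\qquad 0\le h_n<\infty,\qquad h_0<g\le\kappa, \tag{21}
$$

*and $J=0$ exactly when $g=\kappa$. There are no other restrictions: all such data are realized by a pump with bounded rates. If $n_\pm$ are finite, $2(n_+-n_-)+2$ strokes suffice.*

We first show that $\Theta$ maps the upper half-plane conformally onto the comb

$$
\Omega=\{\operatorname{Re}\Theta>0,\ \pi n_-<\operatorname{Im}\Theta<\pi n_+\}\setminus\Big([g,\infty)\cup\bigcup_n\,[i\pi n,\,i\pi n+h_n]\Big). \tag{22}
$$

The Laurent coefficients of $\Delta$ are nonnegative, and those of $z$ and $1/z$ are positive. Hence $\Theta\ge|\ln z|-\text{const}$ on the positive axis, and (9) forces $n_+\ge1$ and $n_-\le-1$. Since $\Delta$ is real on the negative axis, $\operatorname{Re}\Theta(-s)=0$ whenever $\rho(s)$ is not an integer.

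If $n_+$ is finite, (9) gives $|\Delta(z)|\le\Delta(|z|)=O(|z|^{n_+})$. Then $\Delta$ has a pole at infinity, $\operatorname{Re}\Theta(-s)\to\infty$, and $\rho$ equals the integer $n_+$ for large $s$. If $n_+$ is infinite, $\operatorname{Im}\Theta(-s)\to\infty$. The same reasoning applies at $z=0$. Thus $\Theta$ maps the punctured real axis onto $\partial\Omega$, and tends to infinity on both sides of $0$ and of $\infty$.

By Lindelöf's theorem, a bounded analytic function with equal boundary limits on the two sides of a boundary point has that limit from the interior as well. Applied to $1/(1+\Theta)$, this shows that $\Theta\to\infty$ at $0$ and $\infty$ throughout the upper half-plane.

The map is one-to-one. Indeed, $d\Theta/d\chi=zS'$ is not constant, so its imaginary part is positive in the convex strip $0<\operatorname{Im}\chi<\pi$. Its average along a segment cannot vanish. The image is therefore a connected component of $\mathbb C\setminus\partial\Omega$ that lies in the right half-plane. It contains points on both sides of the real axis. This forces $h_0<g$ and identifies the image with $\Omega$.

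To normalize the map, put $\xi=\sqrt{\Theta-g}$ with $\operatorname{Im}\xi>0$. Let $\widehat\Omega$ be the union of $\sqrt{\Omega-g}$, its complex conjugate, and the real axis. By reflection, $\xi$ maps $\mathcal D$ conformally onto this simply connected domain, with

$$
\xi(1)=\pm\sqrt{\kappa-g},\qquad \xi'(1)>0. \tag{23}
$$

The sign is that of $J=2\xi(1)\xi'(1)$. Uniqueness in the Riemann mapping theorem now shows that the data determine $S$.

Conversely, take any data obeying (21). Let $\xi$ be the Riemann map normalized by (23), and set $\Theta=g+\xi^2$. By symmetry, $\xi$ takes the positive axis onto the real axis, and $\Theta$ maps the upper half-plane onto $\Omega$.

Suppose first that $n_\pm$ are finite, and let $d=n_+-n_-$. Then $\Omega$ is a polygon ending in two half-strips, so $\Theta=n_+\ln z+O(1)$ at infinity and $\Theta=n_-\ln z+O(1)$ at zero. The function $\Delta=\cosh\Theta$ is real on the punctured real axis. By reflection it is a Laurent polynomial with extreme powers $n_\pm$.

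The $d$ vertical sides of $\Omega$, each of length $\pi$, correspond to intervals $\sigma_i\le s\le\tau_i$, with $\tau_i\le\sigma_{i+1}$. Each interval contains a zero $c_i$ of $\Delta(-s)$ in its interior. Its endpoints are zeros of $\Delta^2-1$, and a shared endpoint is a double zero. Counting degrees, we find $\Delta=\delta z^{n_-}\prod_i(z+c_i)$ with $\delta>0$, and

$$
M(z)=\delta z^{n_-}\begin{pmatrix}\prod_i(z+c_i)&\prod_i(z+\sigma_i)\\ \prod_i(z+\tau_i)&\prod_i(z+c_i)\end{pmatrix} \tag{24}
$$

has trace $2\Delta$ and determinant $1$. We will factor $M$ into a positive diagonal matrix and matrices of the four types

$$
\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\x/z&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
\begin{pmatrix}1&xz\\0&1\end{pmatrix},\qquad x>0. \tag{25}
$$

Let $\mathcal F_d$ be the set of functions $c\prod_{i=1}^d(z+x_i)/(z+y_i)$ with $c>0$ and $0<x_1<y_1<\dots<x_d<y_d$. Equivalently, $f\in\mathcal F_d$ if $1/f$ is a positive constant plus $d$ simple poles on the negative axis with positive residues. For $f\in\mathcal F_d$ with $d\ge1$, partial fractions give $f-f(0)=z\sum_i\gamma_i/(z+y_i)$ with $\gamma_i>0$. The sum has one zero between each pair of consecutive poles. Expanding the reciprocal, we obtain

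$$
\frac1{f(z)-f(0)}=\frac1{f'(0)z}+\frac1{f_1(z)},\qquad f'(0)>0,\quad f_1\in\mathcal F_{d-1}. \tag{26}
$$

For $k,l\ge0$, let $\mathcal M(k,l)$ be the set of matrices of determinant $1$ with the following two properties. All entries are Laurent polynomials with extreme powers $-k$ and $l$, positive for $z>0$. In each column, the ratio of the upper entry to the lower one is in $\mathcal F_{k+l}$. The matrix (24) belongs to $\mathcal M(-n_-,n_+)$.

For $M\in\mathcal M(k,l)$ with $k\ge1$, the two column ratios differ by $1/(M_{21}M_{22})=O(z^{2k})$. They therefore share the values $f(0)$ and $f'(0)$. Define $M_1$ by

$$
M=\begin{pmatrix}1&f(0)\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1/(f'(0)z)&1\end{pmatrix}M_1. \tag{27}
$$

By (26), both column ratios of $M_1$ are in $\mathcal F_{k+l-1}$, and its entries are positive for $z>0$. Entries in one column have no common zero at $z\ne0$, since $\det M_1=1$. Their extreme powers thus coincide and differ by $k+l-1$. The upper entries keep the highest power $l$, because $f(\infty)>f(0)$. Hence $M_1\in\mathcal M(k-1,l)$.

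Interchanging both the rows and the columns, and replacing $z$ by $1/z$, exchanges $\mathcal M(k,l)$ with $\mathcal M(l,k)$ and permutes the types (25). So $l$ can be lowered in the same way. After $d$ steps we reach a constant positive matrix of determinant $1$, which is a product of a lower triangular, a diagonal and an upper triangular factor. Altogether $M=F_{2d+3}\cdots F_1$, with one diagonal factor and $2d+2$ factors of the types (25).

To restore conservation of probability, let $v^{(2d+3)}$ be a positive left eigenvector of $M(1)$. Its eigenvalue is $e^\kappa$. Put $v^{(i-1)}=v^{(i)}F_i(1)$ and $V_i=\operatorname{diag}v^{(i)}$. At $z=1$ the columns of $V_iF_iV_{i-1}^{-1}$ sum to one. The diagonal factor becomes the identity, and the types (25) become the propagators of strokes $b_1$, $b_0$, $a_0$ and $a_1$, respectively. Since $V_0=e^\kappa V_{2d+3}$, their product is similar to $e^{-\kappa}M(z)$. This pump has the prescribed $\kappa$ and $S=\Theta-\kappa$. We time its strokes so that the active rate is always $2\kappa/T$.

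If $n_+$ or $n_-$ is infinite, apply this construction to $\Omega\cap\{|\operatorname{Im}\Theta|<\pi m\}$. The corresponding domains increase to $\widehat\Omega$, so their normalized Riemann maps converge to $\xi$ by Carathéodory's kernel theorem [21]. The rates are bounded by $2\kappa/T$, so a subsequence converges weakly. The limiting pump has the same $\kappa$, and $\operatorname{tr}U=2e^{-\kappa}\cosh\Theta$. None of its rates vanishes almost everywhere, since otherwise $\operatorname{tr}U$ would stay bounded at one end of the positive axis. This completes the classification.

As an application, *a two-state pump obeys a fluctuation relation $S(z)=S(z_*^2/z)$ for some $z_*>0$ if and only if $n_-=-n_+$ and $h_{-n}=h_n$ for all $n$.* The relation makes $\Omega$ symmetric under conjugation, which gives these conditions. Conversely, they make $\widehat\Omega$ symmetric under $\xi\to-\xi$. If $z_*$ is the zero of $\xi$, uniqueness of the Riemann map then gives $\xi(z_*^2/z)=-\xi(z)$.

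In conclusion, the Minkowski triad describes stochastic pumps on rings exactly, for any number of states and any driving speed. Its rotation number at negative $z$ determines all cumulants, and its integer winding number at $z=-1$ is the quantized current, with the error bound (18). For two states, the boosts in the different winding sectors give a complete and free parametrization of the statistics. We have not solved this inverse problem for $N\ge3$. There the subleading eigenvalues of $U$ carry additional data, and the spectral curves of Ref. [16] suggest a way to organize them.
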